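\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}
\begin{abstract}
Let $X$ be a simply connected finite complex and let $K$ be a connected
finite complex. We prove that the homotopy type of the space of
null-homotopic maps from $K$ to $X$ determines $X$, even when $K$ is not
given. In particular, a simply connected closed manifold can be recovered
from any of the spaces carrying its higher string topology, with no
operation specified. The theorem is false rationally, and false for
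complexes of finite type. Its proof requires a property of double loop
spaces which we establish in the last section: every map from a double
loop space to a simply connected finite complex is zero on rational
homotopy groups.
\end{abstract}
\title{\bf Mapping spaces determine their target.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $M$ be a closed oriented manifold. The homology of its free loop
space $LM$ is a Batalin-Vilkovisky algebra~\cite{ChasSullivan}, and there
are similar operations on the homology of $map(S^k,M)$ for every
$k$~\cite[Chapter 5]{CHV}. All these operations are defined by means of
extra structure on the mapping space: the evaluation maps to $M$ and the
rotations of the sphere. Menichi~\cite{Menichi} showed how delicately they
depend on that structure. Modulo $2$, the loop homology of $S^2$ has the
same product as the Hochschild cohomology of $H^*(S^2)$ and the same
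operator $\Delta$, but no isomorphism respects both.

What is left when all of the structure is forgotten?

For a connected finite complex $K$ and a connected space $X$, denote by
$X^K$ the path component of the constant maps in $map(K,X)$. Denote by
$s:X\rightarrow X^K$ the inclusion of the constant maps and by
$ev:X^K\rightarrow X$ the evaluation at the base point of $K$.

\begin{question}\label{question}
Does the homotopy type of $X^K$ determine that of $X$?
\end{question}

Similar questions have been studied for products, where cancellation
fails~\cite{HiltonRoitberg,Wilkerson}, and for the functors $\Omega$ and
$\Sigma\Omega$~\cite{GrbicWu}. For based loop spaces the answer is
negative: $S^2\times S^2$ and $\mathbb{CP}^2\#\mathbb{CP}^2$ have homotopy
equivalent loop spaces. The answer to Question~\ref{question} is also
negative for simply connected spaces of finite type
(Example~\ref{contre-exemple}). We show that it is positive for finite
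complexes, in a strong form.

\begin{theor}\label{rigidite}
Let $K$ and $K'$ be connected finite complexes. Let $X$ and $Y$ be simply
connected finite complexes. For every homotopy equivalence
$\varphi:X^{K'}\rightarrow Y^{K}$, the composite
$$X\buildrel{s}\over\longrightarrow X^{K'}
\buildrel{\varphi}\over\longrightarrow Y^{K}
\buildrel{ev}\over\longrightarrow Y$$
is a homotopy equivalence.
\end{theor}

When $K$ has first Betti number zero, the target can be recognized inside
the mapping space as its largest finite retract.

\begin{theor}\label{retractes}
Let $K$ be a connected finite complex with $H^1(K;\Q)=0$ and let $Y$ be
any connected space. A simply connected finite complex which is a
homotopy retract of $Y^K$ is a homotopy retract of $Y$.
\end{theor}

Both theorems are false rationally, since $(S^5)^{S^2}$ has the rational
homotopy type of $S^3\times S^5$. So one has to tell the rational sphere
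$\Omega^2S^5$ from a true sphere, and to do so inside an arbitrary finite
complex. As in~\cite{Menichi}, the decisive input is a Dyer-Lashof
operation on an iterated loop space. Denote by $\Omega^2_0Y$ the component
of the constant map in $\Omega^2Y$.

\begin{theor}\label{lacets doubles}
Let $Y$ be any pointed space and let $X$ be a simply connected finite
complex. Every map $\Omega^2_0Y\rightarrow X$ induces zero on rational
homotopy groups.
\end{theor}

This statement is sharp in two ways. It fails for single loop spaces,
because $S^3=\Omega\mathbb{HP}^\infty$. It also fails after localization
at a prime $p\geq5$, because Cohen, Moore and Neisendorfer~\cite{CMN} have
constructed a $p$-local map $\Omega^2S^{2n+1}\rightarrow S^{2n-1}$ of
degree $p$ on the bottom cell.

The closest earlier results that we know concern either special sources
or special targets. For infinite loop spaces as sources, strong vanishing
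theorems follow from Miller's proof of the Sullivan
conjecture~\cite{Miller,McGibbon}. Hubbuck's torus theorem~\cite{Hubbuck}
excludes the case where $X$ is a non-contractible retract of
$\Omega^2_0Y$. When $X$ is a sphere, Theorem~\ref{lacets doubles} follows
from the classical fact that the double suspension has a kernel at odd
primes. For rationally elliptic $X$, it can be reduced to that fact by the
theorem of McGibbon and Wilkerson~\cite{McGibbonWilkerson}, which splits
$\Omega X$ at large primes. Our proof needs no such splitting.

Several tools are borrowed. Iterating a self-map to split off a retract
goes back to Wilkerson~\cite{Wilkerson}. The Gottlieb groups of mapping
spaces were computed by Lupton and Smith~\cite{LuptonSmith}, and we use a
small part of their computation. The theory of depth and of elliptic Hopf
algebras is due to F\'elix, Halperin, Lemaire and Thomas. It has been
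applied to string topology by Jones and McCleary~\cite{JonesMcCleary}.

Let us say what is not proved here. Theorem~\ref{rigidite} recovers $M$
from the mapping space, and not from the string topology operations on its
homology. We do not treat non simply connected targets, nor the components
of essential maps. We do not know whether Theorem~\ref{retractes} holds
when $H^1(K;\Q)\neq0$.

\section{Mapping spaces and Gottlieb groups.}
In this section, we fix notation and collect the facts from rational
homotopy theory that we need.

All spaces are pointed and have the homotopy type of CW complexes. Let $K$
be a connected finite complex and let $Y$ be a connected space. The fibre
of $ev:Y^K\rightarrow Y$ is the component $Y^K_*$ of the constant map in
the space of pointed maps. Denote by $j:Y^K_*\rightarrow Y^K$ its
inclusion. Since $s$ is a section of $ev$, we have for $n\geq2$
\begin{equation}\label{scindement}
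\pi_n(Y^K)=s_*\pi_n(Y)\oplus j_*\pi_n(Y^K_*),\qquad
\pi_n(Y^K_*)=[\Sigma^nK,Y].
\end{equation}
We write $\Omega_0$ for the component of the constant loop.

The homology of a connected loop space, with coefficients in a field, is a
connected cocommutative Hopf algebra. We use freely the basic facts
of~\cite{MilnorMoore} on such Hopf algebras. In particular, a Hopf algebra
is free over every sub Hopf algebra, and a morphism is injective if it is
injective on primitive elements. Commutators, normal sub Hopf algebras and
the lower central series are defined as for groups~\cite{FHTelliptic}. A
Hopf algebra is {\it nilpotent} if its lower central series reaches the
ground field. Sub Hopf algebras and quotients of a nilpotent Hopf algebra
are nilpotent.

\begin{lem}\label{nilpotence}
The Lie algebra $\pi_*(\Omega_0Y^K_*)\otimes\Q$ and the Hopf algebras
$H_*(\Omega_0Y^K_*;\Fp)$ are nilpotent.
\end{lem}
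\begin{proof}
Let $d=\dim K$ and $G=\Omega_0Y^K_*$. For any connected space $A$, the
group $[A,G]$ is the group of homotopy classes of pointed maps from $K$ to
the $H$-group $map_*(A,\Omega Y)$. By a theorem of
Whitehead~\cite{Whitehead}, it is nilpotent of class at most $d$. Take
$A=G^{d+1}$. We see that the iterated commutator $G^{d+1}\rightarrow G$ is
null-homotopic. This map induces both the iterated Samelson product and
the iterated commutator of the Hopf algebra. As for groups, the image of
the latter generates the corresponding term of the lower central series.
\end{proof}

The {\it Gottlieb group} $G_n(X)$ is the set of $\xi\in\pi_n(X)$ such that
$(\xi,id):S^n\vee X\rightarrow X$ extends to $S^n\times X$. Equivalently,
it is the image of $\pi_n(aut\,X)\rightarrow\pi_n(X)$, where $aut\,X$ is
the component of the identity in $map(X,X)$. Homotopy equivalences
preserve Gottlieb groups.

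\begin{theor}\label{rappels rationnels}
Let $X$ be a simply connected finite complex, with minimal Sullivan model
$(\Lambda V,d)$. Identify $\pi_n(X)\otimes\Q$ with the dual of $V^n$.

\noindent a) \cite{Lang},~\cite[Proposition 29.8]{FHTbook} The subspace
$G_n(X)\otimes\Q$ consists of the linear forms on $V^n$ which extend to a
derivation of $\Lambda V$ of degree $-n$ commuting with $d$ in the graded
sense.

\noindent b) \cite{FelixHalperin} For $n$ even, $G_n(X)\otimes\Q=0$.

\noindent c) \cite{FelixHalperin} For $n$ even, every map
$K(\Q,n)\rightarrow X_\Q$ is zero on $\pi_n$.

\noindent d) \cite{FHJLT} Every solvable ideal of the Lie algebra
$\pi_*(\Omega X)\otimes\Q$ is finite dimensional.
\end{theor}

Part c) is a case of the mapping theorem for the rational
Lusternik-Schnirelmann category. The description in a) remains valid after
an extension of the ground field. Indeed, for each $N$, the existence of
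the derivation on $\Lambda V^{\leq N}$ is a finite system of linear
equations with rational coefficients. By the Mittag-Leffler condition, the
derivation exists as soon as each of these systems has a solution.

\section{The length of the chains on a loop space.}
In this section, we express the finiteness of $X$ as a property of the
algebra $C_*(\Omega X;\Fp)$. We deduce that certain fibres with finite
homotopy groups are contractible.

\begin{defin}
Let $R$ be an augmented differential graded algebra over $\Fp$. An
$R$-module is {\it free} if it is quasi-isomorphic to a direct sum of
shifts of $R$. We say that $R$ has {\it length at most $N$} if the trivial
module $\Fp$ is quasi-isomorphic to a module with a finite filtration
having $N+1$ layers, all of them free.
\end{defin}

Length is invariant under quasi-isomorphisms of augmented algebras. Part
c) of the next lemma is the ghost lemma; see~\cite{Christensen,ABIM}.

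\begin{lem}\label{longueur}
a) If $X$ is a simply connected complex of dimension $N$, then
$C_*(\Omega X;\Fp)$ has length at most $N$.

\noindent b) Let $R'\rightarrow R$ be a morphism of augmented algebras such
that $H_*(R)$ is free over $H_*(R')$. If $R$ has length at most $N$, then
so has $R'$.

\noindent c) Suppose that $R$ has length at most $N$. Let
$\Fp=M_0\rightarrow M_1\rightarrow\cdots\rightarrow M_{N+1}$ be morphisms
in the derived category of $R$, each of them zero in homology. Then their
composite is zero.
\end{lem}
\begin{proof}
a) Filter the total space of the path fibration by the inverse images of
the skeleta of $X$.

b) A module with free homology is free. So free $R$-modules are free over
$R'$.

c) A morphism out of a free module is zero if it is zero in homology. So
the first morphism vanishes on the bottom layer and factors through the
quotient, which has one layer less. Conclude by induction on the number of
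layers.
\end{proof}

\begin{theor}\label{elliptique}
\cite{FHLT,FHTelliptic,FHTGorenstein}
Let $F$ be a simply connected space of finite type and of finite
Lusternik-Schnirelmann category. Suppose that the Hopf algebra
$H_*(\Omega F;\Fp)$ is nilpotent. Then it is left noetherian. If moreover
$F$ is a finite complex, then $H^*(F;\Fp)$ satisfies Poincar\'e duality.
\end{theor}

Indeed, the Hopf algebra has finite depth by~\cite{FHLT}. A nilpotent Hopf
algebra of finite depth is noetherian and Gorenstein
by~\cite{FHTelliptic}. For a finite complex, the Gorenstein property gives
Poincar\'e duality by~\cite{FHTGorenstein}. These results are summarized
in~\cite[Section 4]{JonesMcCleary}.

\begin{proposition}\label{fibre de torsion}
Let $F\rightarrow X\rightarrow B$ be a fibration of simply connected spaces
which has a section, with $X$ a finite complex. Suppose that the homotopy
groups of $F$ are finite and that $H_*(\Omega F;\Fp)$ is nilpotent for
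every prime $p$. Then $F$ is contractible.
\end{proposition}
\begin{proof}
Turn $F\rightarrow X$ into a fibration. Its fibre $\Omega B$ is
contractible in $F$, because of the section. If an open subset of $X$ is
contractible in $X$, its inverse image deforms into the fibre, and so is
contractible in $F$. Hence $F$ has finite category. Fix a prime $p$ and
let $R=C_*(\Omega F;\Fp)$. By Theorem~\ref{elliptique}, $H_*(R)$ is left
noetherian.

We show that $H_*(F;\Fp)$ is finite dimensional. Since
$\Omega X\simeq\Omega F\times\Omega B$, the Hopf algebra $H_*(R)$ embeds in
$H_*(\Omega X;\Fp)$. By Lemma~\ref{longueur}, $R$ has length at most
$N=\dim X$. Let $M_0=\Fp$. Given $M_a$ with finitely generated homology,
choose a finitely generated free module mapping onto it in homology, and
let $M_{a+1}$ be the cone. The homology of $M_{a+1}$ is again finitely
generated, and $M_a\rightarrow M_{a+1}$ is zero in homology. Therefore
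$M_0\rightarrow M_{N+1}$ is zero. So $\Fp$ is a retract of the fibre of
this morphism, which is built from finitely many shifts of $R$. It follows
that $H_*(F;\Fp)=\mathrm{Tor}^R(\Fp,\Fp)$ is finite dimensional.

The reduced integral homology of the localization $F_{(p)}$ is thus
finite, and $F_{(p)}$ has the homotopy type of a finite complex. By
Theorem~\ref{elliptique}, $H^*(F;\Fp)$ satisfies Poincar\'e duality, in
some dimension $D$. Suppose that $D>0$. Then
$H_{D-1}(F;\Fp)\cong H^1(F;\Fp)=0$. By the universal coefficient theorem,
the finite group $H_D(F;\Z)$ has $p$-torsion. Hence
$H_{D+1}(F;\Fp)\neq0$, a contradiction. So $D=0$ for every $p$, and $F$ is
contractible.
\end{proof}

\section{When a retraction factors through the constant maps.}
In this section, we reduce Theorems~\ref{rigidite} and~\ref{retractes} to
a computation on rational Gottlieb groups.

Throughout the section, $X$ is a simply connected finite complex, and
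$i:X\rightarrow Y^K$ and $r:Y^K\rightarrow X$ are pointed maps with
$r\circ i\simeq id$. Let
$$h:=r\circ s\circ ev\circ i:X\rightarrow X.$$
For $\xi\in\pi_n(X)$, denote by $w(\xi)\in\pi_n(Y^K_*)$ the second
component of $i_*\xi$ in~(\ref{scindement}). Applying $r_*$, we obtain
\begin{equation}\label{defaut}
\xi-h_*\xi=(r\circ j)_*w(\xi).
\end{equation}

\begin{proposition}\label{critere}
If $h_*$ is the identity on $G_*(X)\otimes\Q$, then $h$ is a homotopy
equivalence.
\end{proposition}

\begin{lem}\label{determinant}
If $h_*$ is the identity on $G_*(X)\otimes\Q$, then $h_*$ is an
automorphism of $\pi_n(X)/\mathrm{torsion}$ for every $n$.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{critere} assuming
Lemma~\ref{determinant}]
The index of the image of $h_*^k$ in $\pi_n(X)$ is at most the order of
the torsion subgroup. So these images stabilize, and
$$\pi_n(X)=I_n\oplus N_n,$$
where $h_*$ is bijective on $I_n$ and nilpotent on the finite group $N_n$.

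Let $B$ be the mapping telescope of $h$ and let $q:X\rightarrow B$ be the
canonical map. Let $B'$ be the homotopy inverse limit of the tower
$\cdots\rightarrow X\rightarrow X$ defined by $h$. The towers of homotopy
groups satisfy the Mittag-Leffler condition, so $\pi_n(B')=I_n=\pi_n(B)$,
and $B'\rightarrow X\rightarrow B$ is a weak equivalence. Thus $q$ has a
homotopy section. Its homotopy fibre $F$ is simply connected, with
$\pi_n(F)=N_n$. We must show that $F$ is contractible. By
Proposition~\ref{fibre de torsion}, it is enough to show that
$\Gamma=H_*(\Omega F;\Fp)$ is nilpotent for every $p$.

Let $H=H_*(\Omega X;\Fp)$, which contains $\Gamma$. For the rest of the
proof, $h_*$, $r_*$, and so on, are the morphisms induced on the homology
of loop spaces. Let $C\subset H$ be the image of $H_*(\Omega_0Y^K_*;\Fp)$.
Since $ev$ has a section, $H_*(\Omega_0Y^K_*;\Fp)$ is a normal sub Hopf
algebra of $H_*(\Omega_0Y^K;\Fp)$, with quotient $H_*(\Omega_0Y;\Fp)$.
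Since $r_*$ is surjective, $C$ is normal in $H$. Let
$\rho:H\rightarrow H/\!/C$ be the quotient map. Then $\rho\circ r_*$
factors through $ev_*$, that is,
$\rho\circ r_*=\rho\circ r_*\circ s_*\circ ev_*$. Composing with $i_*$
gives
$$\rho=\rho\circ h_*.$$

Now $H_*(\Omega B;\Fp)$ is the direct limit of $H$ under $h_*$, and
$F\rightarrow B$ is null-homotopic. So every element of positive degree in
$\Gamma$ is killed by a power of $h_*$, hence by $\rho$. Therefore
$\Gamma$ lies in the Hopf kernel of $\rho$, which is $C$. By
Lemma~\ref{nilpotence}, $C$ is nilpotent, and so is $\Gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{determinant}]
Let $J$ be the image of $\pi_*(Y^K_*)\otimes\Q$ in $\pi_*(X)\otimes\Q$, in
degrees at least $2$. It is the image of the ideal $\ker ev_*$ under the
surjection $r_*$, so it is an ideal for the Whitehead product. It is
nilpotent by Lemma~\ref{nilpotence}. By
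Theorem~\ref{rappels rationnels} d), $J$ is finite dimensional.

Suppose that a prime $p$ divides the determinant of $h_*$ on
$\pi_n(X)/\mathrm{torsion}$ for some $n$. Let $A$ be the minimal model of
$X$, with scalars extended to the $p$-adic field $\Q_p$. Let
$\eta:A\rightarrow A$ be a model of $h$. In each degree, the eigenvalues
of $\eta$ are products of eigenvalues of $h_*$, so they are integral. We
obtain a decomposition $A=A_0\oplus A_+$ stable under $\eta$, where the
eigenvalues on $A_0$ are $p$-adic units and those on $A_+$ are not. The
product and the differential commute with $\eta$. Hence $A_0$ is a
differential subalgebra and $A_+$ is a differential ideal.

The decomposable elements are stable under $\eta$. So we can write
$A=\Lambda(V_0\oplus V_+)$ with $V_0\subset A_0$ and $V_+\subset A_+$, and
then $A_0=\Lambda V_0$. Let $\Pi_+\subset\pi_*(X)\otimes\Q_p$ be the space
of linear forms vanishing on $V_0$. It is dual to $V_+$, and it is the
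summand on which the eigenvalues of $h_*$ are not units. By hypothesis
$\Pi_+\neq0$. The operator $1-h_*$ is invertible on $\Pi_+$. So
by~(\ref{defaut}), $\Pi_+\subset J\otimes\Q_p$. Hence $V_+$ is finite
dimensional.

Let $m$ be the highest degree in $V_+$ and let $\xi\in\Pi_+$ be a non-zero
element of degree $m$. Let $\theta$ be the derivation of $A$ equal to
$\xi$ on the generators of degree $m$ and to zero on the other generators.
Clearly $d\theta(v)=0$ for every generator $v$. If $v\in V_0$, then
$dv\in\Lambda V_0$, so $\theta(dv)=0$. If $v\in V_+$, then $dv$ is
decomposable of degree at most $m+1$. It involves only generators of
degree less than $m$, so again $\theta(dv)=0$. By
Theorem~\ref{rappels rationnels} a), $\xi\in G_m(X)\otimes\Q_p$. Thus
$h_*\xi=\xi$, which contradicts the invertibility of $1-h_*$ on $\Pi_+$.
\end{proof}

\section{The homotopy type of $Y^K$.}
In this section, we prove Theorems~\ref{rigidite} and~\ref{retractes}
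assuming Theorem~\ref{lacets doubles}. We then show that the finiteness
hypothesis cannot be removed.

The space $Y^K_*$ is not a double loop space in general. However, enough
of its homotopy classes extend to double loop spaces. A pointed loop
$\ell:S^1\rightarrow K$ induces a restriction map
$\ell^*:\pi_m(Y^K_*)\rightarrow\pi_m(\Omega Y)=\pi_{m+1}(Y)$.

\begin{lem}\label{extension}
Let $m\geq3$ be odd and let $w\in\pi_m(Y^K_*)$. Let
$\ell_1,\dots,\ell_t$ be pointed loops forming a basis of $H_1(K;\Q)$.
Suppose that each $\ell_b^*w$ has finite order. Then $g_*w$ has finite
order for every map $g$ from $Y^K_*$ to a simply connected finite complex.
\end{lem}
\begin{proof}[Proof assuming Theorem~\ref{lacets doubles}]
A simply connected suspension is rationally a wedge of spheres. Choose a
rational homology equivalence $\bigvee_bS^{n_b+1}\rightarrow\Sigma K$, in
which the spheres with $n_b=1$ are mapped by the suspensions of the
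$\ell_b$. Suspending $m-1$ times, we get maps
$e_b:S^{m+n_b}\rightarrow\Sigma^mK$ and an isomorphism
\begin{equation}\label{composantes}
(e_b^*)_b:[\Sigma^mK,Y]\otimes\Q\buildrel{\cong}\over\longrightarrow
\bigoplus_b\pi_{m+n_b}(Y)\otimes\Q .
\end{equation}
Let $u_a\in H^{n_a}(K;\Q)$ be the basis dual to the $e_b$.

Let $W=\Omega^2S^{m+2}$, with bottom cell $S^m\subset W$. For $k\geq2$,
suspending the evaluation $S^2\wedge W\rightarrow S^{m+2}$ gives a map
$\varepsilon_k:S^k\wedge W\rightarrow S^{m+k}$ of degree one on
$S^k\wedge S^m$. Fix $a$ with $n=n_a\geq2$. We construct a map
$$\tilde v_a:K\wedge W\rightarrow S^{m+n}$$
whose restriction $v_a$ to $\Sigma^mK$ pulls the fundamental class back to
a non-zero multiple of the suspension of $u_a$. We use Serre's
theorem~\cite{Serre} that a rational cohomology class of odd degree on a
finite complex has a non-zero multiple induced by a map to a sphere.

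$\bullet$ If $n$ is odd, realize a multiple of $u_a$ by a map
$K\rightarrow S^n$. Smash it with $W$ and compose with $\varepsilon_n$.

$\bullet$ If $n$ is even, realize a multiple of the suspension of $u_a$ by
a map $\Sigma K\rightarrow S^{n+1}$. Smash it with $W$, compose with
$\varepsilon_{n+1}$ and take the adjoint
$K\wedge W\rightarrow\Omega S^{m+n+1}$. Then compose with the connecting
map $\Omega S^{m+n+1}\rightarrow S^{m+n}$ of the unit tangent bundle of
$S^{m+n+1}$. Since $m+n+1$ is even, this connecting map has degree $\pm2$
on the bottom cell.

Let $\beta\in\pi_{m+n_a}(Y)$. The class
$\beta\circ v_a\in[\Sigma^mK,Y]=\pi_m(Y^K_*)$ extends to a map
$W\rightarrow Y^K_*$, namely the adjoint of $\beta\circ\tilde v_a$. By
Theorem~\ref{lacets doubles}, $g_*(\beta\circ v_a)$ has finite order.

Consider the components of $\beta\circ v_a$ in~(\ref{composantes}). The
component of index $a$ is a non-zero multiple of $\beta$, and the other
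components with $n_b\leq n_a$ vanish. By descending induction on $n_a$,
the classes $\beta\circ v_a$ with $n_a\geq2$ span the subspace on which
the components with $n_b=1$ vanish. By hypothesis, $w$ lies in this
subspace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{retractes} assuming
Theorem~\ref{lacets doubles}]
Let $X$ be the finite complex, and use the notation of the previous
section. The hypothesis of Lemma~\ref{extension} is empty. So
by~(\ref{defaut}), $h_*$ is the identity on the rational homotopy groups
of odd degree. By Theorem~\ref{rappels rationnels} b) and
Proposition~\ref{critere}, $h$ is a homotopy equivalence. Since $h$
factors through $Y$, the space $X$ is a homotopy retract of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigidite} assuming
Theorem~\ref{lacets doubles}]
We may suppose that $\varphi$ is pointed. Let $\psi$ be a homotopy
inverse, and set
$$f=ev\circ\varphi\circ s:X\rightarrow Y,\qquad
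f'=ev\circ\psi\circ s:Y\rightarrow X.$$
We apply the previous section to $i=\varphi\circ s$ and $r=ev\circ\psi$,
for which $h=f'\circ f$.

Let $\xi\in G_m(X)$ with $m$ odd. An extension $S^m\times X\rightarrow X$
of $(\xi,id)$ acts on maps from $K'$ to $X$ by composition. This shows
that $s_*\xi\in G_m(X^{K'})$. Hence $i_*\xi\in G_m(Y^K)$. Let
$\mu:S^m\times Y^K\rightarrow Y^K$ extend $(i_*\xi,id)$, and let $\ell$ be
a pointed loop in $K$. The formula
$$S^m\times S^1\times Y\rightarrow Y,\qquad
(x,\tau,y)\mapsto\mu(x,s(y))(\ell(\tau))$$
defines an element of $\pi_m(L\,aut\,Y)$. Its evaluation at the base point
of $Y$ is the restriction of $i_*\xi$ along $\ell$, in $\pi_m(LY)$. The
splitting $\pi_m(LT)=\pi_m(T)\oplus\pi_{m+1}(T)$ is natural in the space
$T$. Taking second components, we find that
$\ell^*w(\xi)\in G_{m+1}(Y)$. This group is finite, by
Theorem~\ref{rappels rationnels} b) applied to $Y$.

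By Lemma~\ref{extension} and~(\ref{defaut}), $\xi-h_*\xi$ has finite
order. The rational Gottlieb groups of $X$ of even degree vanish. So $h_*$
is the identity on $G_*(X)\otimes\Q$. By Proposition~\ref{critere},
$f'\circ f$ is a homotopy equivalence. By symmetry, so is $f\circ f'$.
Therefore $f$ is a homotopy equivalence.
\end{proof}

\begin{cor}
Let $M$ and $N$ be simply connected closed manifolds, and let
$k,k'\geq1$. If $M^{S^k}$ and $N^{S^{k'}}$ are homotopy equivalent, then so
are $M$ and $N$. In that case, for suitable orientations,
$\mathbb{H}_*(LM;\Z)$ and $\mathbb{H}_*(LN;\Z)$ are isomorphic
Batalin-Vilkovisky algebras.
\end{cor}
\begin{proof}
Theorem~\ref{rigidite} gives a homotopy equivalence $f:M\rightarrow N$. The
map $Lf$ commutes with rotations. If $f$ preserves orientations, then $Lf$
preserves the loop product by~\cite{CKS}.
\end{proof}

\begin{ex}\label{contre-exemple}
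For each $k\geq1$, we give simply connected spaces of finite type $X_1$
and $X_2$ which are not homotopy equivalent, although
$X_1^{S^k}\simeq X_2^{S^k}$. The construction adapts the non-cancellation
phenomenon of~\cite{HiltonRoitberg}.

Choose a prime $p\geq5$ with $2p-2>k$, and an integer $m>2p+2k$. For
$a=1,2$, let $E_a$ be the homotopy fibre of the stable operation
$$a\,\beta P^1:K(\Z,m)\rightarrow K(\Z,m+2p-1),$$
which has order $p$. The group $SL_2(\Z)$ is transitive on the non-zero
vectors of $\Fp^2$. So the homotopy types of $E_a\times K(\Z,m)$ and of
$\Omega^kE_a\times K(\Z,m-k)$ do not depend on $a$. Let
$$X_a=E_a\times K(\Z,m+k)\times K(\Z,m-k).$$
Since $X_a$ is a loop space, $X_a^{S^k}\simeq X_a\times\Omega^kX_a$. This
is the product of the two spaces above with
$K(\Z,m+k)\times K(\Z,m-2k)$. So it does not depend on $a$.

On the other hand, the $(m-1)$-connected cover of $X_a$ has last
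$k$-invariant $a\,\beta P^1\iota_m$. A homotopy equivalence can change the
generators of $\pi_m$ and $\pi_{m+2p-2}$ only by signs. Since
$2\not\equiv\pm1$ modulo $p$, the spaces $X_1$ and $X_2$ are not homotopy
equivalent.
\end{ex}

\section{Maps from a double loop space to a finite complex.}
In this section, we prove Theorem~\ref{lacets doubles}. Nothing from the
two previous sections is used. We show that a map which is rationally
essential would produce, modulo a large prime, polynomial algebras on
arbitrarily many variables in $H_*(\Omega X;\Fp)$. These polynomial
algebras lift to chains, and Lemma~\ref{longueur} then bounds the number of
variables by $\dim X$.

We need the following theorem of Halperin.

\begin{theor}\label{Halperin}\cite{Halperin}
Let $X$ be a simply connected finite complex. For every sufficiently large
prime $p$, the Hopf algebra $H_*(\Omega X;\Fp)$ is isomorphic to the
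universal enveloping algebra $UE$ of a graded Lie algebra $E$.
\end{theor}

Fix $n\geq2$. Let $W=\Omega^2S^{2n+1}$, so that
$\Omega W=\Omega^3S^{2n+1}$. For a prime $p$, set $d_k=np^k-1$.

\begin{lem}\label{Nishida}
Let $p>n$ be a prime. There are primitive classes
$y_k\in H_{2d_k}(\Omega W;\Fp)$, $k\geq0$, such that $y_0$ is the class of
the bottom cell and
\begin{equation}\label{relation}
P^{p^a}_*\bigl(y_{k+1}^{p^a}\bigr)=d_k\,y_k^{p^{a+1}}
\qquad\text{for all }k,a\geq0 .
\end{equation}
Here $P^i_*$ is the dual of the Steenrod operation $P^i$. The integers
$d_k$ are prime to $p$.
\end{lem}
\begin{proof}
The last assertion is clear, since $0<n-1<p$. Note that $p$ is odd. On a
class of degree $2d$ in the homology of a triple loop space, the
Dyer-Lashof operation $Q^{d+1}$ is defined: it is the top operation. Set
$y_{k+1}=Q^{d_k+1}y_k$. Its degree is $2d_k+2(d_k+1)(p-1)=2d_{k+1}$.

The sphere $S^{2n+1}$ being of odd dimension, the stabilization map
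$$H_*(\Omega^3S^{2n+1};\Fp)\rightarrow
H_*(\Omega^\infty\Sigma^\infty S^{2n-2};\Fp)$$
is injective~\cite{DyerLashof},~\cite[Part III]{CLM}. So we may compute
with the formulas for infinite loop spaces~\cite[Part I, Theorem 1.1]{CLM}.
The diagonal Cartan formula shows that the $y_k$ are primitive. The first
Nishida relation reads $P^1_*Q^{d+1}=d\,Q^d$, and $Q^d$ is the $p$-th power
in degree $2d$. This gives~(\ref{relation}) for $a=0$. The total operation
$\sum_iP^i_*$ is multiplicative and the algebra is commutative. Hence
$P_*^{p^a}(y^{p^a})=(P^1_*y)^{p^a}$ for every class $y$ of even degree. The
general case follows.
\end{proof}

\begin{proposition}\label{classe nilpotente}
Let $X$ be a simply connected finite complex, let $g:W\rightarrow X$ be a
map and let $p>n$ be a prime. Then $(\Omega g)_*y_0$ is nilpotent in
$H_*(\Omega X;\Fp)$.
\end{proposition}
\begin{proof}
Let $z_k=(\Omega g)_*y_k$. The morphism $(\Omega g)_*$ respects products,
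coproducts and Steenrod operations. By~(\ref{relation}), if $z_{k+1}$ is
nilpotent then so is $z_k$. Suppose that $z_0$ is not nilpotent. Then no
$z_k$ is nilpotent.

Let $N=\dim X$. Let $P=\Fp[t_0,\dots,t_N]$, with $t_k$ primitive of degree
$2d_k$. The $z_k$ commute, because the $y_k$ do. So $t_k\mapsto z_k$
defines a morphism of Hopf algebras
$\gamma:P\rightarrow H_*(\Omega X;\Fp)$. The primitive elements of $P$ have
as a basis the powers $t_k^{p^a}$. Their degrees $2d_kp^a$ are pairwise
distinct, since the $d_k$ are distinct and prime to $p$. None of them is
sent to zero. So $\gamma$ is injective, and $H_*(\Omega X;\Fp)$ is a free
$P$-module.

We lift $\gamma$ to chains, giving $P$ the zero differential. The algebra
$\Fp[t_k]$ is free as an associative algebra. So a cycle representing
$y_k$ defines a morphism $\Fp[t_k]\rightarrow C_*(\Omega W;\Fp)$. Let
$\nu:W^{N+1}\rightarrow W$ be an iterated multiplication of the $H$-space
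$W$. We obtain morphisms of augmented differential graded algebras
$$P\longrightarrow C_*(\Omega W;\Fp)^{\otimes(N+1)}\simeq
C_*(\Omega(W^{N+1});\Fp)
\xrightarrow{\Omega(g\circ\nu)}C_*(\Omega X;\Fp),$$
where $\simeq$ denotes the usual chain of quasi-isomorphisms of algebras.
In homology, $\Omega\nu$ induces the Pontryagin product of $\Omega W$. So
the composite induces $\gamma$. By Lemma~\ref{longueur} a) and b), $P$ has
length at most $N$.

But $\mathrm{Ext}_P(\Fp,\Fp)$ is an exterior algebra on $N+1$ generators.
Each generator is a morphism from $\Fp$ to a non-trivial shift of $\Fp$ in
the derived category of $P$, so it is zero in homology. The product of the
$N+1$ generators is not zero. This contradicts Lemma~\ref{longueur} c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lacets doubles}]
Let $g:\Omega^2_0Y\rightarrow X$ be a map and let
$\alpha\in\pi_m(\Omega^2_0Y)$, with $m\geq2$. Suppose that $g_*\alpha$ has
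infinite order.

Case $m$ even: the rationalization of the $H$-space $\Omega^2_0Y$ is a
product of Eilenberg-MacLane spaces. So the rationalization of $g_*\alpha$
extends to a map $K(\Q,m)\rightarrow X_\Q$. This contradicts
Theorem~\ref{rappels rationnels} c).

Case $m=2n-1$: the class $\alpha$ is adjoint to a map
$S^{2n+1}\rightarrow Y$. Looping this map twice, we may suppose that
$\Omega_0^2Y=W$ and that $\alpha$ is the bottom cell. The rational Hurewicz
map of $\Omega X$ is injective~\cite{MilnorMoore}. So the image of the
bottom cell of $\Omega W$ has infinite order in the finitely generated
group $H_{2n-2}(\Omega X;\Z)$. Hence its reduction $z_0=(\Omega g)_*y_0$
modulo $p$ is non-zero for all but finitely many primes $p$.

Choose such a prime, with $p>\max(n,3)$ and large enough for
Theorem~\ref{Halperin}. By the Poincar\'e-Birkhoff-Witt theorem, the
primitive elements of $UE$ of degree less than $2p$ belong to $E$. So $z_0$
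is a non-zero element of $E$ of even degree. By the same theorem, all its
powers are non-zero. This contradicts
Proposition~\ref{classe nilpotente}.
\end{proof}

We end with a consequence for fibrations. It should be compared with the
$p$-local fibrations $S^{2n-1}\rightarrow T\rightarrow\Omega S^{2n+1}$ of
Anick~\cite{Anick}, whose connecting homomorphisms are rationally
non-zero. They have no integral analogue, whatever simply connected finite
complex is taken as the fibre.

\begin{cor}
Let $X\rightarrow T\rightarrow\Omega Y$ be a fibration over a connected
loop space, whose fibre $X$ is a simply connected finite complex. Then
$\pi_*(X)\otimes\Q\rightarrow\pi_*(T)\otimes\Q$ is injective.
\end{cor}
\begin{proof}
Apply Theorem~\ref{lacets doubles} to the connecting map
$\Omega^2_0Y\rightarrow X$.
\end{proof}

\end{document}
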